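\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\des}{\mathrm{des}}

\begin{document}
\title{Permutation Complexity on Countable Alphabets: \\ How Much Do Orderings Forget?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much information is lost when the values of a countable-state stationary process
are replaced by their ordering.
First, we show that the permutation entropy rate equals the entropy rate whenever a single letter has finite entropy.
Second, we prove that the permutation excess entropy equals the excess entropy if the letter probabilities satisfy
$p_{k+1}/p_k \to 0$ and the waiting time for the letter $k$ is of order at most $1/p_k$.
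This contains the known theorems for finite-state Markov and hidden Markov processes,
and the tail condition is necessary for quasi-Bernoulli processes with non-increasing $p_k$.
Third, we compute the loss when the equality fails.
If raising a large letter by one multiplies word probabilities asymptotically by $q<1$, the two excess entropies
differ by the entropy of a random integer partition with weight $q^{\rm size}$.
For longer tails the loss diverges, and we find its leading term.
In particular, the ordering of the first $L$ continued fraction digits has entropy
$\frac{\pi^2}{6\log 2}L-\frac34\zeta(\frac32)\sqrt{\pi L/\log 2}+o(\sqrt L)$.
\end{abstract}

\section{Introduction}
A long stationary time series can be described surprisingly well by recording only which of its values are larger than which.
This idea goes back to the permutation entropy of Bandt and Pompe \cite{BP}, which recovers the Kolmogorov-Sinai entropy
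of piecewise monotone interval maps \cite{BKP}. For processes on a finite ordered alphabet,
Amig\'o, Kennel and Kocarev \cite{AKK} identified the permutation entropy rate $h^*$ with the entropy rate $h$.
Haruna and Nakajima \cite{HN1} reproved this through a duality between words and permutations.
They also went one order further, showing that the permutation excess entropy ${\bf E}^*$ equals the excess entropy ${\bf E}$
for finite-state ergodic Markov processes.
Later work gave a mutual information expression of ${\bf E}^*$ \cite{HN2} and
extended the equality to hidden Markov models with an ergodic internal process \cite{HN3}.
General ergodic processes were treated by means of modified permutation quantities \cite{HN4},
and partially ordered alphabets were considered in \cite{H}.

All these results on excess entropy require a finite alphabet. They rest on the fact that only polynomially many words
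share an ordering. On the alphabet $\mathbb{N}$, the natural one for counts, word ranks and continued fraction digits,
each ordering is shared by infinitely many words, and new letters keep appearing at every length.
In this paper we study the loss
\[
D_L=H(S_1^L)-H^*(S_1^L)
\]
between the block entropy and its permutation analogue for processes on $\mathbb{N}$.
We always have $D_L=o(L)$ if $H(S_1)<\infty$ (Theorem \ref{rate}).
The finer behavior is governed by the tail of the letter probabilities $p_k$.
Under the conditions on the dependence stated in each theorem, there are three regimes.
\begin{itemize}
\item[(i)] If $p_{k+1}/p_k\to0$, then ${\bf E}^*={\bf E}$ (Theorem \ref{equal}).
This includes the equalities ${\bf E}^*={\bf E}$ of \cite{HN1,HN3}.
Theorem \ref{iff} gives a converse, and Proposition \ref{counter} shows that ergodicity alone does not suffice.
\item[(ii)] If $p_{k+1}/p_k\to q\in(0,1)$, then ${\bf E}^*={\bf E}-\Delta(q)$ for an explicit $\Delta(q)>0$
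which does not otherwise depend on the process (Theorem \ref{defect}).
\item[(iii)] If $p_{k+1}/p_k\to1$, then $D_L\to\infty$. For $p_k\sim ck^{-1/\alpha}$ with $0<\alpha<1$ we obtain
$D_L\sim\alpha(2-\alpha)\Gamma(1-\alpha)\zeta(2-\alpha)(cL)^\alpha$ (Theorem \ref{long}).
\end{itemize}

Some related work lies outside the theory of excess entropy.
Gemelos and Weissman \cite{GW} proved an entropy rate equality on countable alphabets for patterns of repetitions,
a different coarse-graining from ours.
Gutjahr and Keller \cite{GK} treated the permutation entropy of interval maps with countably many monotone parts.
For independent letters, the law of the ordering is, up to inversion, the generalized riffle shuffle studied by Stanley \cite{St}.
His formula for geometric letters already determines $D_L$ in that one case.
Uniform letters give the shuffles of Bayer and Diaconis \cite{BD}, whose entropy was analyzed by Stark, Ganesh and O'Connell \cite{SGO}.
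We regard these two independent cases as known. They serve as local models for the dependent processes considered here.

The proofs proceed as follows. An ordering determines a word once we know where, in the sorted word, each letter gives way to the next.
The boundary between $k$ and $k+1$ is visible as a descent if some $k+1$ precedes some $k$, an observation from \cite{HN1}.
Instead of asking that all boundaries be visible at once, we bound the entropy of each boundary separately (Lemma \ref{bound}).
This proves (i), and shows in general that frequent letters contribute little.
For (ii), the remaining uncertainty lies in the spacings between the largest letters, which behave like independent geometric variables.
For (iii), it lies in the many letters with $p_k$ of order $1/L$. We group them into blocks, each of which behaves like a riffle shuffle.

Section 2 develops the duality on countable alphabets, and Section 3 deals with the entropy rate.
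Regimes (i) and (ii) are the subject of Section 4, and regime (iii) is that of Section 5.

\section{Duality between Values and Orderings on Countable Alphabets}

\subsection{The Fibers of the Coarse-Graining Map}
Put $A_m=\{1,\cdots,m\}$ and $\mathbb{N}=\{1,2,\cdots\}$. The {\it type} $\pi=\phi(s_1^L)$ of a word $s_1^L$ is the permutation which lists
the positions $1,\cdots,L$ by increasing value, equal values being listed from left to right.
Let $d_i=1$ if $\pi(i)>\pi(i+1)$, in which case $i$ is a {\it descent}, and let $d_i=0$ otherwise. Put $\des(\pi)=\sum_i d_i$.
By definition,
\begin{equation}
\phi(s_1^L)=\pi \iff s_{\pi(i+1)}-s_{\pi(i)}\geq d_i \ \text{ for all } 1\leq i<L.
\label{fiber}
\end{equation}
Thus a word of type $\pi$ in $A_m^L$ is specified by the $L+1$ {\it gaps}
\begin{equation}
s_{\pi(1)}-1,\qquad s_{\pi(i+1)}-s_{\pi(i)}-d_i\ \ (1\leq i<L),\qquad m-s_{\pi(L)}.
\label{gaps}
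\end{equation}
These are arbitrary non-negative integers with sum $z=m-1-\des(\pi)$. If $z\geq0$, there are therefore $\binom{L+z}{L}$ such words,
as in \cite{BD} and \cite[Lemma 5]{HN1}.

\subsection{The Entropy of a Boundary}
Let ${\bf S}=\{S_1,S_2,\cdots\}$ be a stationary process on $\mathbb{N}$. {\it We assume throughout that $H(S_1)<\infty$.}
Logarithms are natural. We write $p(u)$ for the probability of a word $u$, with $p(u)=1$ for the empty word, and put
\[
p_k=\Pr\{S_1=k\},\qquad t_k=\Pr\{S_1>k\},\qquad \beta_k(L)=\Pr\{S_1\neq k,\cdots,S_L\neq k\}.
\]
We delete letters of probability zero and relabel the others in order. The alphabet is then $A_n$ or $\mathbb{N}$, and all its letters have $p_k>0$.
For given $L$, put $X=S_1^L$ and $\Pi=\phi(X)$. Then $H^*(S_1^L)=H(\Pi)$ and $D_L=H(X|\Pi)$.

The largest entropy of a non-negative integer variable with mean at most $x$ is that of the geometric distribution with mean $x$ \cite{CT}, namely
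\[
g(x)=(1+x)\log(1+x)-x\log x .
\]
The function $g$ is increasing and concave. It satisfies $g(x)\leq1+\log(1+x)$, and $g(x)\leq x(2+\log(1/x))$ for $x\leq1$.
We also use the entropy of the geometric distribution with ratio $r\in[0,1)$,
\[
\gamma(r)=g\Big(\frac r{1-r}\Big)=-\log(1-r)+\frac{r\log(1/r)}{1-r}.
\]

Let $N_k$ be the number of occurrences of $k$ in $X$. Put $M_0=0$, $M_k=N_1+\cdots+N_k$ and
\[
\eta_k=H(M_k\,|\,\Pi,M_{k-1}).
\]
Let $F_k$ be the event that $X$ contains a letter larger than $k$, but no $k+1$ precedes a $k$ in $X$. Put $a_k=\Pr(F_k)$.
We denote by $X\wedge K$ the word obtained by replacing all letters larger than $K$ by $K$.

\begin{Lem}
For $L\geq2$ the following hold.
\begin{itemize}
\item[(i)] $H(X\wedge K|\Pi)\leq\sum_{k<K}\eta_k$ and $D_L\leq\sum_k\eta_k$.
\item[(ii)] $\eta_k\leq H(N_k)\leq g(Lp_k)$.
\item[(iii)] $\eta_k\leq a_k\big(2\log(e/a_k)+\log(1+L\min\{p_k,t_k\})\big)$, where the right-hand side is $0$ if $a_k=0$.
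\item[(iv)] $a_k\leq\beta_k(\lfloor L/2\rfloor)+\beta_{k+1}(\lfloor L/2\rfloor)$.
\end{itemize}
\label{bound}
\end{Lem}
{\it Proof.}
The letter $k$ occupies the positions $\Pi(i)$ with $M_{k-1}<i\leq M_k$. So $\Pi$ and $M_1,\cdots,M_{K-1}$ determine $X\wedge K$.
The chain rule gives the first part of (i), and $K\to\infty$ gives the second.
Part (ii) holds because $M_k=M_{k-1}+N_k$ and $\Ex N_k=Lp_k$.

For (iii), let $\hat M$ be the first descent of $\Pi$ which is larger than $M_{k-1}$, or $L$ if there is none.
We claim that $M_k=\hat M$ outside $F_k$. There is no descent $i$ with $M_{k-1}<i<M_k$.
If no letter exceeds $k$, then $M_k=L$ and the claim follows.
If some $k+1$ precedes some $k$, then $\Pi(M_k)$, the last position of $k$, exceeds $\Pi(M_k+1)$, the first position of $k+1$.
So $M_k$ is a descent larger than $M_{k-1}$, and the claim follows again.
On $F_k$ we can specify $M_k$ by $N_k$ or by $L-M_k$. Their conditional means are at most $Lp_k/a_k$ and $Lt_k/a_k$.
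With $x=L\min\{p_k,t_k\}$ we get
\[
\eta_k\leq H(1_{F_k})+a_k\,g(x/a_k)\leq a_k\log(e/a_k)+a_k\big(1+\log(1/a_k)+\log(1+x)\big).
\]

Finally, $F_k$ fails if $k+1$ occurs among the first $\lfloor L/2\rfloor$ letters and $k$ among the last $\lfloor L/2\rfloor$ letters.
This gives (iv).
\hfill $\Box$ \\

\section{Permutation Entropy Rate}
The entropy rate is $h({\bf S})=\lim_L H(S_1^L)/L$, and the permutation entropy rate is $h^*({\bf S})=\lim_L H^*(S_1^L)/L$.

\begin{Thm}
For every stationary process with $H(S_1)<\infty$ on a countable totally ordered alphabet,
\[
0\leq D_L\leq\sum_k g(Lp_k)=o(L).
\]
Hence $h^*({\bf S})$ exists and equals $h({\bf S})$.
\label{rate}
\end{Thm}
{\it Proof.}
Whatever the order on the alphabet, $\Pi$ and the counts $N_k$ determine $X$. So $D_L\leq\sum_kH(N_k)\leq\sum_kg(Lp_k)$.
For each $k$ we have $g(Lp_k)/L\to0$. By concavity, $g(Lp_k)/L\leq g(p_k)$, and $\sum_kg(p_k)\leq2+H(S_1)$.
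Dominated convergence completes the proof.
\hfill $\Box$ \\

\section{Permutation Excess Entropy}
The excess entropy \cite{CF} and the permutation excess entropy \cite{HN1} are
\[
{\bf E}({\bf S})=\lim_{L\to\infty}\big(H(S_1^L)-h({\bf S})L\big),\qquad
{\bf E}^*({\bf S})=\lim_{L\to\infty}\big(H^*(S_1^L)-h^*({\bf S})L\big).
\]
We allow infinite limits. The first sequence is non-decreasing, so ${\bf E}({\bf S})\in[0,\infty]$ always exists.
By Theorem \ref{rate}, the two sequences differ by exactly $D_L$.

\subsection{The Equality}
We consider two conditions on the dependence. For a finite set $B$ of letters, put $N_B=\sum_{k\in B}N_k$ and $p_B=\sum_{k\in B}p_k$.
\begin{itemize}
\item[(W)] There is $C\geq1$ such that $\beta_k(L)\leq C/(Lp_k)$ for all letters $k$ and all $L$.
\item[(V)] There is $C\geq1$ such that $\Var\,N_B\leq CLp_B$ for all $B$ and all $L$.
\end{itemize}
Chebyshev's inequality shows that (V) implies (W). Condition (V) holds in the following cases.
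\begin{itemize}
\item Markov chains whose transition operator has norm $\theta<1$ on the mean-zero functions in $L^2(p)$.
The covariances of the indicators $1_B(S_i)$ at lag $j$ are at most $\theta^jp_B$.
\item Hidden Markov models with a finite irreducible internal chain and arbitrary emission laws $e_\sigma$ on $\mathbb{N}$.
Given the internal path, the variance of $N_B$ is at most its conditional mean.
This mean is $\sum_\sigma e_\sigma(B)V_\sigma$, where the number $V_\sigma$ of visits to $\sigma$ has variance $O(L)$, and $e_\sigma(B)=O(p_B)$.
Models which emit from edges are included by taking the edges as states.
\end{itemize}
Put $r_k=t_k/p_k$, with $r_k=0$ if $t_k=0$. On the alphabet $\mathbb{N}$, we have $r_k\to0$ if and only if $p_{k+1}/p_k\to0$.

\begin{Thm}
Suppose that (W) holds and $R=\sup_kr_k<\infty$. Then
\[
\limsup_{L\to\infty}D_L\leq C'\big(\limsup_{k\to\infty}r_k\big)^{1/8},
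\]
where $C'$ depends only on $C$ and $R$. In particular, if (W) holds, and the alphabet is finite or $p_{k+1}/p_k\to0$,
then ${\bf E}^*({\bf S})$ exists and ${\bf E}^*({\bf S})={\bf E}({\bf S})$.
\label{equal}
\end{Thm}
{\it Proof.}
Let $L\geq2$. The constants $C_i$ below depend only on $C$ and $R$.
If $t_k=0$ then $\eta_k=0$, so we consider only those $k$ with $t_k>0$. Put $x_k=Lt_k$. We bound $a_k$ in two ways.

First, $a_k\leq x_k$, since $F_k$ requires a letter larger than $k$. We also have $t_k\leq Rp_k$ and $t_k=p_{k+1}+t_{k+1}\leq(1+R)p_{k+1}$.
So Lemma \ref{bound} (iv) and (W) give
\begin{equation}
a_k\leq C_1\min\{x_k,1/x_k\}.
\label{a1}
\end{equation}

Second, let $O_k$ be the event that $X$ contains a letter $\geq k$ and the last such letter is larger than $k$.
Suppose that $X$ has a letter larger than $k$ and that neither $O_k$ nor $O_{k+1}$ occurs.
Then the last letter $\geq k+1$ equals $k+1$, and it is followed later by a $k$. Hence $F_k\subseteq O_k\cup O_{k+1}$.
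For every $m\geq1$ we have
\[
\Pr(O_k)\leq mt_k+\beta_k(m).
\]
Indeed, this is clear for $m\geq L$. For $m<L$, on $O_k$ the last $m$ letters either include one larger than $k$ or do not include $k$.
Taking $m=\lceil(p_kt_k)^{-1/2}\rceil$ yields $\Pr(O_k)\leq(2+C)\sqrt{r_k}$. This bound is also true when $t_k=0$. Therefore
\begin{equation}
a_k\leq(2+C)\big(\sqrt{r_k}+\sqrt{r_{k+1}}\big).
\label{a2}
\end{equation}

Since $a\log(e/a)\leq2a^{3/4}$ on $(0,1]$, Lemma \ref{bound} (iii) gives $\eta_k\leq a_k^{3/4}(4+\log(1+x_k))$.
Apply (\ref{a2}) to a factor $a_k^{1/4}$ and (\ref{a1}) to the remaining factor $a_k^{1/2}$:
\[
\eta_k\leq C_2(r_k+r_{k+1})^{1/8}\,\psi(x_k),\qquad \psi(x)=\min\{x,1/x\}^{1/2}\big(4+\log(1+x)\big).
\]
From $t_{k+1}\leq Rp_{k+1}$ we get $x_{k+1}\leq\frac R{1+R}x_k$. So each interval $(2^j,2^{j+1}]$, $j\in\mathbb{Z}$,
contains a bounded number of the $x_k$, and $\sum_k\psi(x_k)\leq C_3$ for all $L$.
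Hence $\sum_{k\geq K}\eta_k\leq C'\sup_{k\geq K}r_k^{1/8}$. For fixed $k$, we have $\psi(x_k)\to0$ as $L\to\infty$.
The result follows from Lemma \ref{bound} (i) by letting $L\to\infty$ and then $K\to\infty$.
\hfill $\Box$ \\

The finite-alphabet case contains \cite[Theorem 14]{HN1} and its extension to hidden Markov models in \cite{HN3}.
On an infinite alphabet, the theorem applies to hidden Markov models with Poisson emissions.
It also applies to the Poisson autoregression, in which $S_{i+1}$ is a binomial variable with parameters $(S_i,\theta)$, $0<\theta<1$,
plus an independent Poisson variable (the alphabet starts at $0$ here).
This chain is reversible with a Poisson stationary law, and the Charlier polynomials are eigenfunctions with eigenvalues $\theta^j$. So (V) holds.

We next show that the tail condition is the right one. Call ${\bf S}$ {\it quasi-Bernoulli} if there is $C\geq1$ with
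$C^{-1}p(u)p(v)\leq p(uv)\leq Cp(u)p(v)$ for all words $u,v$.
Examples are independent processes and Markov chains with transition probabilities $C^{-1}p_j\leq P_{ij}\leq Cp_j$.

\begin{Thm}
Let ${\bf S}$ be quasi-Bernoulli with alphabet $\mathbb{N}$ and $p_1\geq p_2\geq\cdots$. Then ${\bf E}({\bf S})<\infty$, and the following hold.
\begin{itemize}
\item[(i)] ${\bf E}^*({\bf S})$ exists and equals ${\bf E}({\bf S})$ if and only if $p_{k+1}/p_k\to0$.
\item[(ii)] $H^*(S_1^L)-h^*({\bf S})L$ is bounded if and only if $\sup_kr_k<\infty$.
\end{itemize}
\label{iff}
\end{Thm}
{\it Proof.}
The inequality $p(uv)\leq Cp(u)p(v)$ gives $H(S_1^{2L})-\log C\geq2(H(S_1^L)-\log C)$.
Iterating, we get $h({\bf S})L\geq H(S_1^L)-\log C$, so ${\bf E}({\bf S})\leq\log C$.
The other inequality gives $\beta_k(L)\leq(1-p_k/C)^L\leq C/(Lp_k)$. So (W) holds, and both ``if'' parts follow from Theorem \ref{equal}.

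Conversely, take $k$ large, and put $T=p_k+t_k$ and $L=\lfloor1/(2T)\rfloor$. Let $\Omega$ be the event that exactly one letter of $X$ is $\geq k$.
A block of length at most $L$ avoids such letters with probability at least $1/2$.
Summing over the position of the large letter, we get $\Pr(\Omega)\geq LT/(4C^2)$.
On $\Omega$, the word $X\wedge k$ determines $\Pi$.
Given $X\wedge k=ukv$, the large letter equals $l\geq k$ with a probability $w_l$ proportional to $p(ulv)$. Since $p_l\leq p_k$,
\[
\frac{1-w_l}{w_l}\geq C^{-4}\,\frac{T-p_l}{p_l}\geq C^{-4}r_k .
\]
The entropy of $w$ is at least $-\log\max_lw_l$. Thus
\[
D_L\geq H(X|\Pi,X\wedge k)\geq\frac{LT}{4C^2}\log(1+C^{-4}r_k).
\]
As $k\to\infty$ we have $L\to\infty$ and $LT\to1/2$. This proves both ``only if'' parts.
\hfill $\Box$ \\

Condition (W) cannot be replaced by ergodicity, even for Markov chains and however light the tail is.

\begin{Pro}
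For every positive non-increasing distribution $(p_k)$ on $\mathbb{N}$ with finite entropy, there is a reversible ergodic Markov chain
with this stationary law such that ${\bf E}({\bf S})<\infty$ and $\liminf_L(H^*(S_1^L)-h^*({\bf S})L)=-\infty$.
\label{counter}
\end{Pro}
{\it Proof.}
Choose integers $3\leq L_1<L_2<\cdots$ with $p_{2j+1}\log L_j\to\infty$. Put $c_0=0$ and $c_{2j-1}=c_{2j}=p_{2j+1}/(4L_j)$.
From $k$, the chain moves to $k+1$ with probability $c_k/p_k$, moves to $k-1$ with probability $c_{k-1}/p_k$, and stays otherwise.
The states $2j$ and $2j+1$ are left with probability at most $1/(2L_j)$, and the state $1$ with probability less than $1$.
So the chain is well defined. It is irreducible and reversible, and ${\bf E}({\bf S})=I(S_1;S_2)<\infty$.

Let $L=L_j$. Consider the $L-1$ words formed by a non-empty run of the letter $2j$ followed by a non-empty run of $2j+1$.
They all have the same type, and each has probability between $c_{2j}/2$ and $c_{2j}$.
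Their total probability is at least $p_{2j+1}/16$. Conditioning on whether $X$ is one of them, we obtain
$D_L\geq\frac1{16}p_{2j+1}\log\frac{L_j-1}2\to\infty$.
\hfill $\Box$ \\

\subsection{The Defect}
From now on the alphabet is $\mathbb{N}$. For $0\leq q\leq1$ we introduce the following condition.
\begin{itemize}
\item[(R$_q$)] For every $\epsilon>0$ there is $K$ such that, for all $k\geq K$ and all possibly empty words $u,v$,
\[
\big|\,p(u\,(k+1)\,v)-q\,p(u\,k\,v)\,\big|\leq\epsilon\,p(u\,k\,v).
\]
\end{itemize}
It implies $p_{k+1}/p_k\to q$, and for independent letters it says nothing more.
It holds for a hidden Markov model whose positive emission laws all satisfy $e_\sigma(k+1)/e_\sigma(k)\to q$,
because $p(ukv)$ is a combination of the $e_\sigma(k)$ with non-negative coefficients independent of $k$.
Negative binomial emissions with a common parameter $q$ are an example. Define
\[
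\Delta(q)=\sum_{j=1}^\infty\gamma(q^j)=\sum_{j=1}^\infty\Big(-\log(1-q^j)+\frac{jq^j\log(1/q)}{1-q^j}\Big)\qquad(0<q<1),
\]
and put $\Delta(0)=0$, $\Delta(1)=\infty$. The function $\Delta$ is continuous on $[0,1)$.
It is the entropy of a random integer partition with weight $q^{\rm size}$, since the multiplicities of the parts $j$
are then independent geometric variables with ratios $q^j$.

\begin{Thm}
Let ${\bf S}$ be ergodic and satisfy (R$_q$). If $q<1$, assume also that $\beta_k(L)\log L\to0$ for each $k$, as is the case under (W).
Then $D_L\to\Delta(q)$. Consequently
\[
{\bf E}^*({\bf S})={\bf E}({\bf S})-\Delta(q),
\]
unless both terms on the right are infinite.
\label{defect}
\end{Thm}
{\it Proof.}
Fix $0<\epsilon<1$, with $\epsilon<1-q$ if $q<1$. Take $K$ from (R$_q$), and put $q_+=q+\epsilon$ and $q_-=\max\{q-\epsilon,0\}$.
With $Y=X\wedge K$ we have
\[
D_L=H(Y|\Pi)+H(X|\Pi,Y).
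\]
If $q<1$, then $a_k=o(1/\log L)$ for each $k$ by Lemma \ref{bound} (iv). So $H(Y|\Pi)\to0$ by Lemma \ref{bound} (i) and (iii).

Condition on $\Pi=\pi$ and $Y=y$. These fix the number $n$ of letters $\geq K$ in $X$. If $n=0$ they determine $X$. For $n\geq1$ put
\[
G_j=S_{\pi(L-j+1)}-S_{\pi(L-j)}-d_{L-j}\quad(1\leq j<n),\qquad G_n=S_{\pi(L-n+1)}-K .
\]
By (\ref{fiber}), the words compatible with $(\pi,y)$ correspond bijectively to the vectors $(G_1,\cdots,G_n)$ of non-negative integers.
Increasing $G_j$ by one raises exactly $j$ letters by one, and all of them are $\geq K$.
Apply (R$_q$) to these letters one at a time. It follows that the conditional law $w$ of $G_j$,
given $\pi$, $y$ and all the other $G_i$, satisfies
\begin{equation}
q_-^j\,w(l)\leq w(l+1)\leq q_+^j\,w(l)\qquad(l\geq0).
\label{ratio}
\end{equation}
Summing the lower bound over all values $\geq l$ gives $w(l)\leq1-q_-^j$ for every $l$.

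If $q=1$, the case $j=1$ shows that $D_L\geq\Pr\{n\geq1\}\log(1/\epsilon)$. By ergodicity, $n\to\infty$ almost surely as $L\to\infty$.
Since $\epsilon$ is arbitrary, $D_L\to\infty$.

Let $q<1$. The mean $\mu$ of $w$ is finite. Multiplying (\ref{ratio}) by $l+1$ and summing gives $q_-^j(\mu+1)\leq\mu\leq q_+^j(\mu+1)$, that is,
\[
\frac{q_-^j}{1-q_-^j}\leq\mu\leq\frac{q_+^j}{1-q_+^j}.
\]
The upper bound persists when we average over the other $G_i$. Hence $H(G_j|\pi,y)\leq\gamma(q_+^j)$, and $H(X|\Pi,Y)\leq\Delta(q_+)$.
On the other hand, $w(l)\leq(1-q_-^j)q_+^{jl}$. So the entropy of $w$ is at least
\[
b_j=-\log(1-q_-^j)+\frac{jq_-^j\log(1/q_+)}{1-q_-^j}\geq0 .
\]
A joint entropy is at least the sum of the entropies of each coordinate given all the others.
Thus $H(X|\Pi,Y)\geq\Pr\{n\geq J\}\sum_{j\leq J}b_j$ for every $J$, and by ergodicity
\[
\sum_{j\leq J}b_j\leq\liminf_LD_L\leq\limsup_LD_L\leq\Delta(q_+).
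\]
Let $\epsilon\to0$, so that $b_j\to\gamma(q^j)$, and then let $J\to\infty$.
\hfill $\Box$ \\

For Markov chains no assumption on waiting times is needed.

\begin{Cor}
Let ${\bf S}$ be a stationary ergodic Markov chain on $\mathbb{N}$ with transition matrix $(P_{ij})$. Suppose that $0\leq q\leq1$, and that
\[
|P_{i,k+1}P_{k+1,j}-qP_{ik}P_{kj}|\leq\epsilon_kP_{ik}P_{kj}
\]
for all $i,j$ and all large $k$, where $\epsilon_k\to0$. Then ${\bf E}^*({\bf S})=I(S_1;S_2)-\Delta(q)$.
In particular, ${\bf E}^*({\bf S})={\bf E}({\bf S})$ if and only if $q=0$.
\end{Cor}
{\it Proof.}
We have ${\bf E}({\bf S})=I(S_1;S_2)<\infty$. The hypothesis gives (R$_q$) for non-empty $u,v$, and the general case follows by summing over an added letter.
Let $q<1$. Summing over $j$, we find $b<1$ and $K$ with $P_{i,k+1}\leq bP_{ik}$ for all $i$ and all $k\geq K$. Hence $\sum_{k>K}P_{ik}\leq b$.
So from every state the chain enters the finite set $A_K$ in one step with probability at least $1-b$.
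By irreducibility, each given letter is then reached within a bounded time with probability bounded below, uniformly in the initial state.
Thus $\beta_k(L)$ decays exponentially in $L$, and Theorem \ref{defect} applies.
\hfill $\Box$ \\

For independent letters with $p_k=(1-q)q^{k-1}$, we can take $K=1$ and $\epsilon=0$ in the proof of Theorem \ref{defect}.
This gives $D_L=\sum_{j\leq L}\gamma(q^j)$, in agreement with Stanley's formula \cite[Section 2]{St}.
Here ${\bf E}^*({\bf S})=-\Delta(q)<0$. So the mutual information expression of \cite{HN2} cannot extend to all countable-state ergodic Markov chains.

\section{The Growth of the Loss for Long Tails}
We now find the rate at which $D_L$ diverges when $q=1$. As in the occupancy problem studied by Karlin \cite{Ka},
we impose regularity on the number of letters whose probability has a given order.
\begin{itemize}
\item[(K)] There are $0\leq\alpha<1$ and a positive function $\kappa$ such that, for all $0<u<v$,
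\[
\lim_{x\to\infty}\frac{\#\{k: u<xp_k\leq v\}}{\kappa(x)}=\int_u^v\lambda^{-1-\alpha}\,d\lambda .
\]
\end{itemize}
If $p_k\sim ck^{-1/\alpha}$ with $0<\alpha<1$, then (K) holds with $\kappa(x)=\alpha(cx)^\alpha$.
If $p_k\sim c\exp(-k^\tau)$ with $0<\tau<1$, it holds with $\alpha=0$ and $\kappa(x)=\tau^{-1}(\log x)^{1/\tau-1}$.

\subsection{Uniform Words}
Let $U$ be uniformly distributed on $A_m^n$. Put $\Lambda(m,n)=H(U|\phi(U))$, with $\Lambda(m,0)=0$, and put
\[
f(\lambda)=\lambda\gamma(e^{-\lambda})=\frac{\lambda^2}{e^\lambda-1}-\lambda\log(1-e^{-\lambda}).
\]
The next lemma is a statement about the entropy of riffle shuffles, the subject of \cite{SGO}. We give a direct proof of the form we need.

\begin{Lem}
We have $0\leq\Lambda(m,n)\leq m+n$. If $m\to\infty$ and $n/m\to\lambda\in(0,\infty)$, then $\Lambda(m,n)/m\to f(\lambda)$.
\label{unif}
\end{Lem}
{\it Proof.}
Put $Z=m-1-\des(\phi(U))$. Then $\Lambda(m,n)=\Ex\log\binom{n+Z}n$, and the logarithm is at most $m+n$.
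Given $\phi(U)$, the $n+1$ gaps (\ref{gaps}) are uniformly distributed among the tuples with sum $Z$, so they are exchangeable.
The first gap is $\min_iU_i-1$. By dominated convergence,
\[
\frac{\Ex Z}m=\frac{n+1}m\sum_{l=1}^{m-1}\Big(1-\frac lm\Big)^n\longrightarrow z:=\frac\lambda{e^\lambda-1}.
\]
Changing one letter of $U$ deletes one entry from the list $\phi(U)$ and reinserts it.
A deletion removes $0$ or $1$ descents and an insertion adds $0$ or $1$. So $Z$ changes by at most one,
and the Efron-Stein inequality gives $\Var\,Z\leq n/2$. Hence $Z/m\to z$ in probability.
By Stirling's formula and bounded convergence, $\Lambda(m,n)/m\to\lambda g(z/\lambda)=f(\lambda)$.
\hfill $\Box$ \\

\subsection{The Leading Term}
\begin{Thm}
If ${\bf S}$ satisfies (V), (R$_1$) and (K), then
\[
\lim_{L\to\infty}\frac{H(S_1^L)-H^*(S_1^L)}{\kappa(L)}=(2-\alpha)\,\Gamma(1-\alpha)\,\zeta(2-\alpha).
\]
\label{long}
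\end{Thm}
{\it Proof.}
Put $\lambda_k=Lp_k$.

{\it Step 1: very frequent and very rare letters.}
Let $\nu(x)=\#\{k:1<xp_k\leq2\}$, so that $\nu(x)\leq x$. By (K), $\nu(x)/\kappa(x)$ has a positive finite limit and $\nu(2x)/\nu(x)\to2^\alpha$.
Fix $\theta\in(\alpha,1)$. Choose $x_0\geq1$ such that $\nu(x)\geq1$ and $2^{-1/2}\leq\nu(2x)/\nu(x)\leq2^\theta$ for $x\geq x_0$.
For $L\geq x_0$ and $j\geq0$ it follows that
\[
\nu(2^jL)\leq2^{\theta j}\nu(L),\qquad \nu(2^{-j}L)\leq x_02^{j/2}\nu(L).
\]
For every integer $j$, the number $\nu(2^jL)$ counts the letters with $2^{-j}<\lambda_k\leq2^{1-j}$.
For $\lambda_k\leq1$ we use $\eta_k\leq g(\lambda_k)=O(\lambda_k\log(e/\lambda_k))$.
For $\lambda_k>1$, condition (W) and $\inf_kp_{k+1}/p_k>0$ give $a_k=O(1/\lambda_k)$ by Lemma \ref{bound} (iv).
Hence $\eta_k=O(\lambda_k^{-3/4})$ by Lemma \ref{bound} (iii). These bounds are uniform in $k$ and $L\geq2$, and both sums over $j$ converge.
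So for $0<\delta<1/2$ and all large $L$,
\begin{equation}
\sum_{k:\ \lambda_k\notin[2\delta,1/(2\delta)]}\eta_k\leq\omega(\delta)\kappa(L),\qquad\text{where }\lim_{\delta\to0}\omega(\delta)=0.
\label{tails}
\end{equation}

{\it Step 2: blocks.}
Fix $\delta$ and an integer $m$. Until the last step, limits are taken as $L\to\infty$ with $\delta$ and $m$ fixed.
Divide $\mathbb{N}$ into blocks of $m$ consecutive letters. Call a block $B$ {\it central} if its least letter $k$ satisfies $\delta<\lambda_k\leq1/\delta$,
and put $\lambda_B=Lp_B/m$. Sums over $B$ are over central blocks.

The letters with $\lambda_k$ in a given bounded set tend to infinity with $L$. By (R$_1$) there is thus a sequence $\epsilon_L\to0$ with the following property:
\begin{itemize}
\item[($*$)] Replacing one letter of a central block by another letter of that block multiplies the probability of any word
by a factor in $[e^{-\epsilon_L},e^{\epsilon_L}]$.
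\end{itemize}
In particular, $\lambda_k/\lambda_B\to1$ uniformly for $k\in B$, and $\lambda_B\in[\delta/2,2/\delta]$ for large $L$.
Likewise, for each $\xi>1$ and large $L$, the union of the central blocks contains $\{k:\xi\delta\leq\lambda_k\leq1/(\xi\delta)\}$
and is contained in $\{k:\delta/\xi\leq\lambda_k\leq\xi/\delta\}$. So (K) gives, for every continuous function $F$ on $(0,\infty)$,
\begin{equation}
\frac m{\kappa(L)}\sum_BF(\lambda_B)\longrightarrow\int_\delta^{1/\delta}F(\lambda)\lambda^{-1-\alpha}\,d\lambda .
\label{riemann}
\end{equation}
Write $c_\delta$ for the right-hand side when $F=1$.

Let $Y$ be obtained from $X$ by replacing each letter of a central block by the name of the block.
Then $D_L=H(Y|\Pi)+H(X|\Pi,Y)$. The word $Y$ is determined by $\Pi$ and those $M_k$ for which $k$ is outside the central blocks
or is the largest letter of one. Apply the chain rule to these $M_k$ in increasing order.
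A letter $k$ outside the central blocks contributes at most $\eta_k$, and a central block contributes at most $H(N_B)\leq g(2m/\delta)$.
By (\ref{tails}) and (\ref{riemann}),
\begin{equation}
\limsup_L\frac{H(Y|\Pi)}{\kappa(L)}\leq\omega(\delta)+c_\delta\,\frac{g(2m/\delta)}m .
\label{coarse}
\end{equation}

{\it Step 3: comparison with uniform words.}
Let $X^B$ be the subword of $X$ formed by its letters in $B$. Let $\Phi_B$ be the number of words in $B^{N_B}$ with the same type as $X^B$.
Given $Y$, knowing $\Pi$ is equivalent to knowing the types of all the $X^B$. So exactly $\prod_B\Phi_B$ words are compatible with $(\Pi,Y)$.
By ($*$), the probabilities of any two of them differ by a factor of at most $\exp(\epsilon_L\sum_BN_B)$. Hence
\[
0\leq\sum_B\Ex\log\Phi_B-H(X|\Pi,Y)\leq\epsilon_L\sum_Bm\lambda_B=o(\kappa(L)).
\]
By ($*$) again, the law of $X^B$ given $Y$ has density at least $e^{-\epsilon_LN_B}$ with respect to the uniform law on $B^{N_B}$.
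So the total variation distance between the two laws is at most $\epsilon_LN_B$.
We have $0\leq\log\Phi_B\leq m+N_B$, and the mean of $\log\Phi_B$ under the uniform law is $\Lambda(m,N_B)$. Therefore
\[
\big|\Ex\log\Phi_B-\Ex\Lambda(m,N_B)\big|\leq\epsilon_L\,\Ex[N_B(m+N_B)].
\]
By (V), the right-hand side is $O(\epsilon_L)$ uniformly in $B$. There are $O(\kappa(L))$ central blocks, so
\begin{equation}
H(X|\Pi,Y)=\sum_B\Ex\Lambda(m,N_B)+o(\kappa(L)).
\label{fine}
\end{equation}

{\it Step 4: the limit.}
By Lemma \ref{unif}, $\Lambda(m,n)/m-f(n/m)\to0$ as $m\to\infty$, uniformly for $n/m$ in a compact subset of $(0,\infty)$.
The variable $N_B/m$ has mean $\lambda_B\in[\delta/2,2/\delta]$ and variance at most $2C/(\delta m)$.
Use the uniform convergence on the event $|N_B/m-\lambda_B|\leq m^{-1/4}$.
Its complement has probability at most $2C/(\delta\sqrt m)$, and there we use $\Lambda(m,n)\leq m+n$ and the Cauchy-Schwarz inequality. We get
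\[
\big|\Ex\Lambda(m,N_B)-mf(\lambda_B)\big|\leq m\,\sigma_\delta(m),
\]
where $\sigma_\delta(m)$ does not depend on $L$ or $B$ and tends to $0$ as $m\to\infty$. Together with (\ref{riemann})--(\ref{fine}), this yields
\[
\limsup_L\left|\frac{D_L}{\kappa(L)}-\int_\delta^{1/\delta}f(\lambda)\lambda^{-1-\alpha}d\lambda\right|
\leq\omega(\delta)+c_\delta\Big(\frac{g(2m/\delta)}m+\sigma_\delta(m)\Big).
\]
Let $m\to\infty$ and then $\delta\to0$. Since $f(\lambda)=\lambda\sum_{j\geq1}(\lambda+1/j)e^{-j\lambda}$, the limit of $D_L/\kappa(L)$ is
\[
\int_0^\infty f(\lambda)\lambda^{-1-\alpha}d\lambda=\sum_{j\geq1}\frac{\Gamma(2-\alpha)+\Gamma(1-\alpha)}{j^{2-\alpha}}
=(2-\alpha)\Gamma(1-\alpha)\zeta(2-\alpha).
\]
\hfill $\Box$ \\

For $p_k\sim ck^{-1/\alpha}$ this is the formula stated in the Introduction.
For $p_k\sim c\exp(-k^\tau)$ it gives $D_L\sim\frac{\pi^2}{3\tau}(\log L)^{1/\tau-1}$.

\subsection{Continued Fraction Digits}
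We end with an example which is not Markov. Let ${\bf S}$ be the sequence of continued fraction digits of a number drawn from
the Gauss density $\rho(x)=1/((1+x)\log2)$ on $(0,1)$. We use the following classical facts \cite{IK}.
The process is stationary, with $p_k\sim1/(k^2\log2)$ and $h({\bf S})=\pi^2/(6\log2)$.
There are $C>0$ and $0<\theta<1$ such that
\begin{equation}
|\Pr(\Omega\cap\Omega')-\Pr(\Omega)\Pr(\Omega')|\leq C\theta^j\Pr(\Omega)\Pr(\Omega')
\label{mix}
\end{equation}
whenever $i,j\geq1$, the event $\Omega$ depends on $S_1^i$, and $\Omega'$ depends on $S_{i+j},S_{i+j+1},\cdots$.

\begin{Cor}
For the continued fraction digits,
\[
H^*(S_1^L)=\frac{\pi^2}{6\log2}\,L-\frac34\,\zeta\Big(\frac32\Big)\sqrt{\frac{\pi L}{\log2}}+o(\sqrt L).
\]
In particular, ${\bf E}({\bf S})$ is finite while ${\bf E}^*({\bf S})=-\infty$.
\end{Cor}
{\it Proof.}
Inequality (\ref{mix}) gives (V). It also gives $p(uv)\leq(1+C)p(u)p(v)$, so ${\bf E}({\bf S})<\infty$ as in the proof of Theorem \ref{iff}.
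Condition (K) holds with $\alpha=1/2$ and $\kappa(x)=\frac12\sqrt{x/\log2}$. It remains to check (R$_1$).

For a word $u$, let $\chi_u(y)$ be the number whose expansion is $u$ followed by the expansion of $y$.
Then $|\chi_u'(y)|=(Q'y+Q)^{-2}$, where the integers $0\leq Q'\leq Q$, $Q\geq1$, are the last two denominators of the convergents of $u$.
Hence $J_u(y)=\rho(\chi_u(y))|\chi_u'(y)|$ satisfies $|(\log J_u)'|\leq3$ on $[0,1]$.
If $I_v$ is the set of numbers whose expansion begins with $v$, then
\[
p(ukv)=\int_{I_v}J_u\Big(\frac1{k+x}\Big)\frac{dx}{(k+x)^2}.
\]
Replacing $k$ by $k+1$ changes the logarithm of the integrand by at most $3/k^2+2/k$, uniformly in $u$ and $x$.
So (R$_1$) holds, and the formula follows from Theorem \ref{long}.
\hfill $\Box$ \\

\end{document}
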